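\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title[Embedding ball quotients in their Albanese varieties]{Congruence ball quotients of simplest type virtually embed in their Albanese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Let $X$ be a compact quotient of the complex $n$-ball, $n\geq 2$, by a congruence lattice of simplest type. We prove that $X$ has a finite Galois congruence cover whose Albanese map is a closed embedding, and whose cotangent bundle is very ample. The Albanese map was known to become an immersion on a finite cover (\cite{Ey}, \cite{LP}).

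Compact ball quotients thus occur in every dimension as smooth subvarieties of abelian varieties.

We first make the Albanese map birational onto its image, using the fact that the normalisation of this image is again a ball quotient. We then remove the double points by raising the level at a single prime. In a suitable tower, the double points which never disappear form a closed Hecke-invariant set, which strong approximation forces to be empty.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $B$ be the unit ball of $\C^n$, with $n\geq 2$, so that $Aut(B)=PU(n,1)$. By a `ball quotient' we mean a manifold $X=\Gamma\backslash B$, where $\Gamma\subset PU(n,1)$ is a torsionfree cocompact lattice.

The holomorphic $1$-forms of $X$ define two maps. Integrating them gives the Albanese map $\alpha_X:X\to \Alb(X)$. When they generate $\Omega^1_X$, that is, when $\alpha_X$ is an immersion, evaluating them gives a map
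$$\varphi_X:\P(T_X)\to \P(H^0(X,\Omega^1_X)^*),$$
where $\P$ stands for the space of lines. The bundle $\Omega^1_X$ is `very ample' if $\varphi_X$ is defined everywhere and is an embedding.

\medskip

{\bf Standing hypothesis:} We fix a totally real number field $F\neq \Q$, a totally imaginary quadratic extension $E$ of $F$, and a Hermitian form $h$ on $E^{n+1}$. The form has signature $(n,1)$ at one real place of $F$, and is positive definite at the others. We put $G:=SU(h)$, an algebraic group over $F$. The group $G(F)\subset SU(n,1)$ acts on $B$, and the kernel of this action is its finite centre $Z$.

\medskip

Let $\A$ be the ring of finite ad\`eles of $F$. A `level' is a compact open subgroup $K\subset G(\A)$ such that $\Gamma_K:=G(F)\cap K$ is torsionfree. We then regard $\Gamma_K$ as a cocompact lattice of $PU(n,1)$, and put $X_K:=\Gamma_K\backslash B$. The cocompact lattices `of simplest type' are, up to conjugation, those commensurable with such a $\Gamma_K$. Those which contain some $\Gamma_K$ are the `congruence' ones.

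\medskip

Our main result is:

\begin{theorem}\label{main} Let $\Gamma\subset PU(n,1)$ be a torsionfree cocompact congruence lattice of simplest type. There is a normal congruence subgroup $\Gamma'\subset \Gamma$ of finite index such that, for $X':=\Gamma'\backslash B$:

1. The Albanese map $\alpha_{X'}:X'\to \Alb(X')$ is a closed embedding.

2. The cotangent bundle $\Omega^1_{X'}$ is very ample.
\end{theorem}

Since $\Gamma$ can be replaced by any of its congruence subgroups, these $X'$ are cofinal among the congruence covers. From Claim 1 we get at once:

\begin{corollary}\label{cor} For every $n\geq 2$, we have:

1. Each commensurability class of cocompact lattices of simplest type in $PU(n,1)$ contains a torsionfree lattice whose quotient is a smooth subvariety of an abelian variety.

2. For $X'$ as in Theorem \ref{main}, the abelian integrals embed the maximal free abelian cover of $X'$ as a closed submanifold of $\C^q$, where $q:=h^0(X',\Omega^1_{X'})$.
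\end{corollary}

That $\Alb(X_K)\neq 0$ for some $K$ is due to Kazhdan \cite{Ka} (see also \cite{BW}, Chapter VIII). That the Albanese map becomes generically finite follows from Clozel's results on cup products \cite{Cl}. The strongest earlier statement we know of is that it becomes an immersion, proved by Eyssidieux \cite{Ey} and by Llosa Isenrich and Py \cite{LP}. These papers leave open whether it can be made injective, and Theorem \ref{main} settles this for congruence lattices. Particular ball quotients embedded in abelian varieties were known in dimension $2$, such as Hirzebruch's surface of exponent $5$, which lies in a product of Fermat curves (\cite{BC}).

Claim 2 is the analogue for $\Omega^1$ of the very ampleness of the canonical bundle of deep covers (\cite{HT}, \cite{Ye}). The $L^2$ methods used there do not apply to $1$-forms, since $B$ has no nonzero square integrable holomorphic $1$-form when $n\geq 2$.

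\medskip

We obtain Theorem \ref{main} from two other results. Put $P:=\P(T_B)$. For a torsionfree cocompact lattice $\Gamma$, write $\alpha_\Gamma$ and $\varphi_\Gamma$ for the lifts to $B$ and to $P$ of the two maps attached to $\Gamma\backslash B$.

\begin{definition}\label{def} The lattice $\Gamma$ is `immersive' if $\alpha_\Gamma$ and $\varphi_\Gamma$ are both immersions. In this case we put
$$\Gamma^+:=\{\delta\in PU(n,1)\ :\ \varphi_\Gamma\circ\delta=\varphi_\Gamma\},$$
and we call $\Gamma$ `primitive' if moreover $\Gamma^+=\Gamma$. A level $K$ is immersive (resp. primitive) if $\Gamma_K$ is.
\end{definition}

\begin{theorem}\label{primitive} Every level contains a primitive level. For a primitive level $K$, the maps $\alpha_{X_K}$ and $\varphi_{X_K}$ are birational onto their images.
\end{theorem}

For a finite place $v$ of $F$, we put $G_v:=G(F_v)$ and write $G(\A)=G^v\times G_v$. We call $v$ `split' if it splits in $E$, in which case $G_v\cong SL_{n+1}(F_v)$.

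\begin{theorem}\label{tower} Let $K_0$ be a level, and $v$ a split place. There exist a compact open subgroup $L\subset G^v$, and a decreasing sequence of compact open subgroups $U_r\subset G_v$ with trivial intersection, such that, for all large $r$: $LU_r\subset K_0$, the Albanese map of $X_{LU_r}$ is a closed embedding, and its cotangent bundle is very ample.
\end{theorem}

The proof of Theorem \ref{primitive} identifies the normalisations of the two images, and then restricts $1$-forms from a ball of dimension $n+1$ to Hecke translates of $B$. Restrictions of this kind go back to Oda \cite{Od}.

The difficulty in Theorem \ref{tower} is that a cover which separates the existing double points may create new ones inside its own fibres. We first choose $L$ so that this does not happen for finitely many covers at the place $v$, and then show that these generate the whole tower by conjugation and base change. We borrow this way of propagating a condition from finitely many neighbouring levels from Agol and Stover \cite{AS}, who use it to construct RFRS towers.

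\medskip

We shall use the following four known facts, in which $\overline{G}:=PU(h)$ is the adjoint group.

\smallskip

{\bf (K)} Some $X_K$ has a nonzero holomorphic $1$-form (\cite{Ka}, and \cite{BW}, VIII.5).

{\bf (SA)} The group $G(F)$ is dense in $G(\A)$. For every split place $v$, it is also dense in $SU(n,1)\times G^v$ (strong approximation, \cite{PR}, Theorem 7.12).

{\bf (B)} A subgroup of $PU(n,1)$ commensurable with some $\Gamma_K$ is contained in $\overline{G}(F)$ (\cite{Bo}).

{\bf (T)} For every finite place $u$, the group $G_u$ is not compact, as $n+1\geq 3$, and its quotient by its centre is simple (\cite{PR}, Theorems 7.1 and 7.6).

\smallskip

The existence of immersive levels is deduced from (K) in the Appendix. The non-congruence lattices, for which we have only partial results, are discussed in \S\ref{rem}.

\section{Proof of Theorem \ref{primitive}}

We treat the two maps together. The letter $M$ stands for either $B$ or $P$, and $\psi_\Gamma$ for $\alpha_\Gamma$ or $\varphi_\Gamma$ accordingly. In both cases $M$ is simply connected, and $PU(n,1)$ acts on it faithfully and transitively, with compact stabilisers.

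If $\Gamma$ is immersive and $\Gamma_1\subset\Gamma$ has finite index, then $\psi_\Gamma$ factors through $\psi_{\Gamma_1}$. Hence $\Gamma_1$ is immersive, and $\Gamma_1^+\subset \Gamma^+$. Moreover, each conjugate $c\Gamma c^{-1}$ is immersive, and $(c\Gamma c^{-1})^+=c\Gamma^+c^{-1}$.

The next Lemma gives in particular the second claim of Theorem \ref{primitive}.

\begin{lemma}\label{normalisation} Let $\Gamma$ be immersive. Then:

1. $\Gamma$ has finite index in $\Gamma^+$.

2. There is a dense open $\Gamma$-invariant subset $M^\circ\subset M$ such that, if $m\in M^\circ$, $m'\in M$ and $\psi_\Gamma(m')=\psi_\Gamma(m)$, then $m'\in\Gamma^+m$.
\end{lemma}

\begin{proof} Let $Y$ be the normalisation of $\psi_\Gamma(M)$, and $\nu:\Gamma\backslash M\to Y$ the induced finite surjective map. Since $\psi_\Gamma$ is an immersion, $\nu$ induces surjections on analytic local rings. These rings are domains of the same dimension, so $\nu$ is \'etale. Thus $M\to Y$ is the universal cover of $Y$. Its group $\Delta_M$ of deck transformations contains $\Gamma$ with finite index, and consists of the automorphisms of $M$ which preserve $\psi_\Gamma$.

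Let $M^\circ$ be the inverse image of the smooth locus of $\psi_\Gamma(M)$. The fibre of $\psi_\Gamma$ through $m\in M^\circ$ is $\Delta_Mm$. Since $\Gamma^+\subset\Delta_P$, both claims will follow from the inclusion $\Delta_M\subset\Gamma^+$.

\medskip

$\bullet$ {\bf The case $M=B$.} An automorphism of $B$ which preserves $\alpha_\Gamma$ fixes every $\Gamma$-invariant holomorphic $1$-form, and so lies in $\Gamma^+$.

\medskip

$\bullet$ {\bf The case $M=P$.} Let $\delta\in\Delta_P$. The fibres of $P\to B$ are the maximal connected compact analytic subsets of $P$, so $\delta$ induces some $\delta_0\in PU(n,1)$. The map $\delta\mapsto\delta_0$ is a homomorphism, and is the identity on $\Gamma$. Hence $\Gamma_1:=\Gamma\cap\delta_0^{-1}\Gamma\delta_0$ has finite index in $\Gamma$.

Let $j_z:T_zB\to H^0(\Gamma\backslash B,\Omega^1)^*$ be the evaluation map, which is injective. As $\varphi_\Gamma\circ\delta=\varphi_\Gamma$, the maps $j_z$ and $j_{\delta_0z}$ have the same image. We thus have $\delta_0^*j=j\circ A$ for a unique holomorphic automorphism $A$ of $T_B$. Both $j$ and $\delta_0^*j$ are $\Gamma_1$-invariant, so $A$ descends to $\Gamma_1\backslash B$.

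On a compact K\"ahler--Einstein manifold, the holomorphic endomorphisms of the tangent bundle are parallel (\cite{Ko}, III.1). The holonomy group is here $U(n)$, so $A$ is scalar. This means that $\delta_0\in\Gamma^+$. Finally, $\varphi_\Gamma$ is injective on each fibre of $P\to B$, so $\delta$ coincides with the automorphism of $P$ induced by $\delta_0$.
\end{proof}

By (B), we have $\Gamma_K^+\subset\overline{G}(F)$ for each immersive level $K$. We first make this group small in $\overline{G}(\A)$.

\begin{lemma}\label{adjoint} For every compact open subgroup $\overline{K}\subset\overline{G}(\A)$, there is an immersive level $K$ such that $\Gamma_K^+\subset\overline{K}$.
\end{lemma}

\begin{proof} Let $K_1$ be an immersive level (Proposition \ref{immersive}). The closure $C$ of $\Gamma_{K_1}^+$ in $\overline{G}(\A)$ is a compact group, by Lemma \ref{normalisation}.1. The compact group $C':=\bigcap_{c\in G(F)}cCc^{-1}$ is normalised by $G(F)$, hence by $G(\A)$, by (SA).

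Let $C'_u$ be the projection of $C'$ to $\overline{G}(F_u)$, and let $H_u$ be the image of $G_u$, which is normal in $\overline{G}(F_u)$. The commutators of $C'_u$ with $H_u$ lie in $C'_u\cap H_u$. This is a bounded normal subgroup of $H_u$, and is trivial by (T). Thus $C'_u$ centralises a Zariski dense subgroup of an adjoint group, and so $C'=\{1\}$.

By compactness, there are $c_1,\dots,c_t\in G(F)$ with $\bigcap_ic_iCc_i^{-1}\subset\overline{K}$. Put $K:=\bigcap_ic_iK_1c_i^{-1}$. Then $\Gamma_K^+\subset\bigcap_ic_i\Gamma_{K_1}^+c_i^{-1}\subset\overline{K}$.
\end{proof}

This does not suffice, because a congruence subgroup of $G(F)$ need not contain one defined by congruences in $\overline{G}$. We get around this by raising the dimension by one.

\begin{lemma}\label{subball} Every level $K_0$ contains an immersive level $K$ such that $\Gamma_K^+\subset\Gamma_{K_0}$.
\end{lemma}

\begin{proof} Let $K(N)=\prod_uK(N)_u$ be the principal congruence subgroup of $U(h)(\A)$ modulo an integer $N\geq 3$. Shrinking $K_0$, we may assume that it is immersive and equal to $K(N)\cap G(\A)$. Recall that a root of unity which is congruent to $1$ modulo $N$ is equal to $1$.

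Let $h':=h\oplus\langle 1\rangle$, and let $G',\overline{G}{}',B',P'$ be the objects attached to $h'$. We have $G\subset G'$, $B\subset B'$ and $P\subset P'$. The map $g\mapsto[g\oplus 1]$ is a closed embedding $\iota:U(h)\to\overline{G}{}'$, the image of which is the stabiliser of the subspace $E^{n+1}$. Choose a compact open subgroup $\overline{K}=\prod_u\overline{K}_u$ of $\overline{G}{}'(\A)$ such that $\iota^{-1}(\overline{K})\subset K(N)$.

Lemma \ref{adjoint}, applied to $h'$, gives an immersive level $K'\subset G'(\A)$ whose lattice $\Lambda$ satisfies $\Lambda^+\subset\overline{K}$. Let $(P')^\circ$ be the open set given by Lemma \ref{normalisation} for $\Lambda$.

Let $v$ be a split place not dividing $N$. By (SA), there is $c\in G'(F)$ such that $cP$ meets $(P')^\circ$, and such that the image of $c$ lies in $\overline{K}_u$ for all finite $u\neq v$. Put $K^{(v)}:=K_0\cap c^{-1}K'c$.

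\medskip

We claim that each $\delta\in\Gamma_{K^{(v)}}^+$ is induced by some $g\in G(F)$ which lies in $K(N)_u$ for all $u\neq v$.

Indeed, if $\omega$ is a $\Lambda$-invariant holomorphic $1$-form on $B'$, the restriction of $c^*\omega$ to $B$ is invariant under $\Gamma_{K^{(v)}}$. Hence $\varphi_\Lambda(c\delta m)=\varphi_\Lambda(cm)$ for all $m\in P$. For $m$ in a nonempty open subset of $P$, we thus have $\delta m\in (c^{-1}\Lambda^+c)m$. As $\Lambda^+$ is countable, Baire's theorem and analytic continuation give a single $\gamma\in c^{-1}\Lambda^+c$ which agrees with $\delta$ on $P$, and so on $B$.

This $\gamma$ lies in $\overline{G}{}'(F)$ and preserves $B$. Therefore $\gamma=\iota(g)$, with $g\in U(h)(F)$. The element $g$ belongs to the compact group $\iota^{-1}(c^{-1}\overline{K}c)$, and so to $K(N)_u$ for $u\neq v$. By compactness, $\det(g)$ is a unit of $E$. All its archimedean absolute values are $1$, so it is a root of unity. Being congruent to $1$ modulo $N$, it is equal to $1$. This proves the claim.

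\medskip

Now take a second split place $w\neq v$ not dividing $N$, and put $K:=K^{(v)}\cap K^{(w)}$. For $\delta\in\Gamma_K^+$, the claim gives two elements $g,\widetilde{g}\in G(F)$ inducing $\delta$, one for each place. They differ by an element of $Z$, that is, by a root of unity, which is congruent to $1$ modulo $N$. Hence $g=\widetilde{g}$, and this element lies in $K(N)_u$ for every $u$. Thus $\delta\in\Gamma_{K_0}$.
\end{proof}

{\bf Proof of Theorem \ref{primitive}:} We may assume that the given level $K_0$ is immersive. Take $K$ as in Lemma \ref{subball}, so that $\Gamma_K\subset\Gamma_K^+\subset\Gamma_{K_0}$. Since $\Gamma_K$ is dense in $K$, the closure of $\Gamma_K^+$ in $K_0$ is the level $K^+:=\Gamma_K^+K$, and $\Gamma_{K^+}=\Gamma_K^+$.

Let $\delta\in\Gamma_K^+$, and let $\xi$ be a nonzero tangent vector to $B$. There is a scalar $\lambda$ such that $(\delta^*\omega)(\xi)=\lambda\,\omega(\xi)$ for all holomorphic $1$-forms $\omega$ on $X_K$. Taking for $\omega$ a form lifted from $X_{K_0}$ with $\omega(\xi)\neq 0$, we get $\lambda=1$. So $X_K$ and $X_{K^+}$ have the same holomorphic $1$-forms, and $(\Gamma_{K^+})^+=\Gamma_K^+=\Gamma_{K^+}$. The level $K^+\subset K_0$ is thus primitive. \qed

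\section{Proof of Theorem \ref{tower}}

We keep the notations $M$ and $\psi$. All the levels can be compared on the space
$$S:=G(F)\backslash(M\times G(\A)),$$
on which $G(\A)$ acts from the right. For any level $K$, (SA) gives $S=\Gamma_K\backslash(M\times K)$. So $S$ is compact Hausdorff, and $S/K=\Gamma_K\backslash M$ is a connected manifold. The second half of (SA) shows:
\begin{equation}\label{minimal}
\text{if $u$ is a split place, every $G_u$-orbit is dense in $S$.}
\end{equation}

For $K$ immersive and $x,y\in S$, we write $x\sim_Ky$ if $\psi_{\Gamma_K}$ takes the same value at the images of $x$ and $y$ in $S/K$. This is a closed equivalence relation, and $x\sim_Kxk$ for $k\in K$. If $K'\subset K$, then $x\sim_{K'}y$ implies $x\sim_Ky$.

Any $g\in G(\A)$ can be written $k\gamma$, with $k\in K$ and $\gamma\in G(F)$. The map $S/K\to S/g^{-1}Kg$ defined by $g$ is then the isomorphism induced by $m\mapsto\gamma^{-1}m$. Conjugates of immersive (resp. primitive) levels are thus immersive (resp. primitive), and:
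\begin{equation}\label{equivariance}
x\sim_Ky\ \Longleftrightarrow\ xg\sim_{g^{-1}Kg}yg.
\end{equation}

If $K$ is primitive, Lemma \ref{normalisation} gives a nonempty $K$-invariant open set $S^\circ_K\subset S$ such that:
\begin{equation}\label{generic}
x\in S^\circ_K\ \text{ and }\ x\sim_Ky\ \Longrightarrow\ y\in xK.
\end{equation}

\begin{lemma}\label{trivial} Let $K$ be primitive and $g\in G(\A)$. If $x\sim_Kxg$ for all $x\in S$, then $g\in ZK$.
\end{lemma}

\begin{proof} Each element of $G(F)\setminus Z$ fixes only a proper analytic subset of $M$. We can thus choose $x=[m,1]\in S^\circ_K$ such that the stabiliser of $m$ in $G(F)$ is $Z$. By (\ref{generic}), $[m,g]=[m,k]$ for some $k\in K$. Hence $g\in Zk$.
\end{proof}

The following notion describes the covers which have no double points inside their fibres.

\begin{definition} Let $K'\subset K$ be immersive levels. We say that $K'$ is `separating' in $K$ if, whenever $x\in S$ and $k\in K$ satisfy $x\sim_{K'}xk$, we have $k\in K'$.
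\end{definition}

\begin{lemma}\label{formal} Assume that $K'$ is separating in $K$. Then:

1. If $K''$ is separating in $K'$, it is separating in $K$.

2. For every level $H\subset K$, the level $K'\cap H$ is separating in $H$.

3. For every $g\in G(\A)$, the level $gK'g^{-1}$ is separating in $gKg^{-1}$.
\end{lemma}

\begin{proof} If $k\in K$ and $x\sim_{K''}xk$, then $x\sim_{K'}xk$. So $k\in K'$, and then $k\in K''$. Likewise, if $k\in H$ and $x\sim_{K'\cap H}xk$, then $x\sim_{K'}xk$, so $k\in K'\cap H$. The last claim follows from (\ref{equivariance}).
\end{proof}

Fix a split place $w\neq v$. After shrinking $K_0$, we may assume that it is immersive, and that its projections to $G_v$ and to $G_w$ are torsionfree. By Theorem \ref{primitive}, there is a primitive level $K_1\subset K_0$. Put $U:=K_1\cap G_v$.

As $G_v$ is compactly generated, there is a finite symmetric subset $\Sigma\subset G_v$, containing $1$, such that $U\cup\Sigma$ generates $G_v$. For $r\geq 0$, put
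$$U_r:=\bigcap_{g\in(U\Sigma)^r}gUg^{-1},$$
so that $U_0=U$. The compact set $(U\Sigma)^r$ meets only finitely many cosets $gU$, so $U_r$ is open.

An element of $SL_{n+1}(F_v)$ with bounded conjugacy class is scalar, as one sees by conjugating with diagonal matrices in all bases. The compact normal subgroup $\bigcap_rU_r$ of $G_v$ is therefore finite. It is also torsionfree, hence trivial. The $U_r$ thus form a basis of neighbourhoods of $1$ in $G_v$.

\medskip

$\bullet$ {\bf The double points inside the fibres.} We use the place $w$ to treat finitely many covers at the place $v$.

\begin{lemma}\label{edges} There is an open subgroup $L_0\subset K_1\cap G^v$ such that $L(U\cap sUs^{-1})$ is separating in $LU$, for every $s\in\Sigma$ and every open subgroup $L\subset L_0$.
\end{lemma}

\begin{proof} It is enough to treat a single $s\in\Sigma$. Put $U':=U\cap sUs^{-1}$. For each open subgroup $L\subset K_1\cap G^v$, consider the compact set
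$$C_L:=\{(x,k)\in S\times(U\setminus U')\ :\ x\sim_{LU'}xk\}.$$
These sets decrease with $L$. Assume that they have a common point $(x_0,k)$.

The set of $x\in S$ such that $x\sim_{LU'}xk$ for all $L$ is closed, and contains $x_0$. It is $G_w$-invariant, by (\ref{equivariance}). Indeed, each $g\in G_w$ commutes with $k$ and with $U'$, and the groups $g^{-1}Lg$ again form a basis of neighbourhoods of $1$ in $G^v$. By (\ref{minimal}), this set is all of $S$.

Now $LU'\subset s(LU)s^{-1}\subset sK_1s^{-1}$, and the last level is primitive. Lemma \ref{trivial} gives $s^{-1}ks=zk_1$, with $z\in Z$ and $k_1\in K_1$. The $w$-component of $k_1$ is $z^{-1}$, and the projection of $K_1$ to $G_w$ is torsionfree, so $z=1$. Hence $s^{-1}ks\in K_1\cap G_v=U$, which contradicts $k\notin U'$.

By compactness, $C_L$ is therefore empty for all small $L$. For such an $L$, let $x\sim_{LU'}xkl$, with $k\in U$ and $l\in L$. Then $x\sim_{LU'}xk$, so $k\in U'$, and $kl\in LU'$.
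\end{proof}

We choose one $L_0$ which works for both $M=B$ and $M=P$.

\begin{proposition}\label{propagation} For every open subgroup $L\subset L_0$ and every $r\geq 0$, the level $LU_r$ is separating in $LU$.
\end{proposition}

\begin{proof} List the cosets which meet $(U\Sigma)^r$ as $g_0U=U,g_1U,\dots,g_tU$, in increasing order of the least $j$ for which they meet $(U\Sigma)^j$. Put $V_i:=g_iUg_i^{-1}$, so that $U_r=V_0\cap\dots\cap V_t$.

For $i\geq 1$, there are $e<i$, $a\in g_eU$ and $s\in\Sigma$ such that $g_iU=asU$. Then $V_e=aUa^{-1}$ and $V_i=a(sUs^{-1})a^{-1}$. Since $a$ commutes with $L$, Lemmas \ref{edges} and \ref{formal}.3 show that $L(V_e\cap V_i)$ is separating in $LV_e$. By Lemma \ref{formal}.2, $L(V_0\cap\dots\cap V_i)$ is then separating in $L(V_0\cap\dots\cap V_{i-1})$. We conclude by Lemma \ref{formal}.1.
\end{proof}

$\bullet$ {\bf The other double points.} Using Theorem \ref{primitive} a second time, choose a primitive level $K_2\subset L_0U$. We now fix
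$$L:=K_2\cap G^v\subset L_0,\qquad K:=LU\subset K_0.$$
Write $x\approx y$ if $x\sim_{LU_r}y$ for all $r$. This relation is closed. It is invariant under the diagonal action of $G_v$, by (\ref{equivariance}), because the $U_r$ form a basis of neighbourhoods of $1$.

Since $\psi_{\Gamma_K}$ is an immersion, it is locally injective on $S/K$. So the pairs $(x,y)$ with $x\sim_Ky$ and $y\notin xK$ form a closed subset of $S\times S$. The sets
$$R_r:=\{(x,y)\in S\times S\ :\ x\sim_{LU_r}y,\ y\notin xK\}$$
are therefore compact, and they decrease with $r$.

\begin{proposition}\label{empty} The set $R:=\bigcap_rR_r$ is empty.
\end{proposition}

\begin{proof} If $x\approx xk$ with $k\in K$, Proposition \ref{propagation} shows that $k\in\bigcap_rLU_r=L$. Hence
$$R=\{(x,y)\ :\ x\approx y,\ y\notin xL\}.$$
As $L$ commutes with $G_v$, this description shows that $R$ is $G_v$-invariant.

Assume that $R$ is not empty. Its first projection is compact and $G_v$-invariant, so is equal to $S$, by (\ref{minimal}). Let $r$ be so large that $LU_r\subset K_2$. By (\ref{generic}), each $x\in S^\circ_{K_2}$ then satisfies $x\approx xk$ for some $k\in K_2\setminus K$.

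Choose an open normal subgroup $H$ of $K_2$ contained in $LU_r$. For $k\in K_2$, the condition $x\sim_{LU_r}xk$ defines a closed analytic subset of the connected manifold $S/H$, which depends only on the coset $kH$. The finitely many subsets obtained from $k\in K_2\setminus K$ cover a nonempty open set, so one of them is all of $S/H$. The compact set
$$D_r:=\{k\in K_2\setminus K\ :\ x\sim_{LU_r}xk\ \text{ for all }x\in S\}$$
is thus not empty. These sets decrease with $r$, so they have a common element $k$, and $x\approx xk$ for all $x\in S$.

Let $g\in G_v$. From $xg\approx xgk$ and the invariance of $\approx$, we get $x\approx xgkg^{-1}$ for all $x$. By Lemma \ref{trivial}, $gkg^{-1}\in ZK_2$. The $v$-component $k_v$ of $k$ thus has a bounded conjugacy class in $G_v$. It is therefore scalar, and so of finite order. Since $k\in K_0$, this gives $k_v=1$. But then $k\in K_2\cap G^v=L\subset K$, a contradiction.
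\end{proof}

{\bf Proof of Theorem \ref{tower}:} The groups $L$ and $U_r$ are the same for $M=B$ and $M=P$. By Proposition \ref{empty} and compactness, $R_r$ is empty in both cases for all large $r$.

For such an $r$, let $x\sim_{LU_r}y$. Then $y=xk$ for some $k\in K$, and Proposition \ref{propagation} gives $k\in LU_r$. The maps $\alpha_{X_{LU_r}}$ and $\varphi_{X_{LU_r}}$ are thus injective. They are immersions, because $LU_r\subset K_0$, and their sources are compact. They are hence closed embeddings. \qed

\section{Proof of Theorem \ref{main}}

The lattice $\Gamma$ contains some $\Gamma_{K_0}$. Theorem \ref{tower} gives a level $K\subset K_0$ for which $\alpha_{X_K}$ and $\varphi_{X_K}$ are embeddings. Let $\Lambda_1,\dots,\Lambda_t$ be the conjugates of $\Gamma_K$ in $\Gamma$, and let $\Gamma'$ be their intersection, which is normal in $\Gamma$.

By (B), we have $\Gamma\subset\overline{G}(F)$, and this group acts on $G$ by automorphisms defined over $F$. Each $\Lambda_i$ is thus the lattice of a level, and so is $\Gamma'$. Moreover, $\Gamma'$ is immersive, being of finite index in $\Gamma_K$.

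It remains to check injectivity. Let $m,m'\in M$ satisfy $\psi_{\Gamma'}(m)=\psi_{\Gamma'}(m')$. Then $\psi_{\Lambda_i}(m)=\psi_{\Lambda_i}(m')$ for every $i$. As $\Lambda_i\backslash B\cong X_K$, there is $\lambda_i\in\Lambda_i$ with $m'=\lambda_im$. The group $\Gamma$ acts freely on $M$, so the $\lambda_i$ are all equal, and $m'\in\Gamma'm$. \qed

\section{Remarks and examples in the non-congruence case}\label{rem}

\begin{remark} Let $\Gamma$ be any torsionfree cocompact lattice of simplest type. Intersecting it with a lattice given by Theorem \ref{main}, we see that a finite cover of $\Gamma\backslash B$ is \'etale over a smooth subvariety of an abelian variety.
\end{remark}

\begin{example} The first claim of Theorem \ref{main} passes to the covers induced by isogenies, whether they are congruence or not. Let $X=\Gamma\backslash B$ and $X'$ be as in that theorem. Let $A_1\to\Alb(X)$ be an isogeny, and $X_1:=X\times_{\Alb(X)}A_1$. A connected component $X_1'$ of $X'\times_{\Alb(X)}A_1$ is a finite \'etale cover of $X_1$, and is a submanifold of the abelian variety $\Alb(X')\times A_1$. By the universal property, $\alpha_{X_1'}$ is an embedding.
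\end{example}

Our arguments do not reach arbitrary subgroups of finite index, because they rely on the action of the groups $G_v$ on the congruence tower. We thus leave open:

\begin{question} Does every compact ball quotient of simplest type, congruence or not, have a finite \'etale cover which embeds in its Albanese variety?
\end{question}

\section{Appendix: Immersive levels}

For the Albanese map, the following statement is the result of \cite{Ey} and \cite{LP} quoted in the Introduction. We need it for $\varphi$ as well. The proof rests, as theirs does, on the density of the commensurator.

\begin{proposition}\label{immersive} There exists an immersive level. Every level thus contains one.
\end{proposition}

\begin{proof} Let $\mathcal{F}$ be the vector space of holomorphic functions $f$ on $B$ such that $df$ is invariant under some $\Gamma_K$. It is stable under $G(F)$, and contains a nonconstant function, by (K). Let $W$ be its closure for uniform convergence on compact sets. Since $G(F)$ is dense in $SU(n,1)$, the space $W$ is stable under $PU(n,1)$.

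Averaging under the rotations $z\mapsto e^{i\theta}z$ shows that $W$ contains the homogeneous components at $0$ of each of its elements. Some element of $W$ has a nonzero linear component. As $U(n)$ acts irreducibly on linear forms, $W$ contains all of them. It then contains the translate $(z_1-t)/(1-tz_1)$ of $z_1$, for $0<t<1$, the quadratic component of which is $t(1-t^2)z_1^2$. As $U(n)$ acts irreducibly on quadratic forms, $W$ contains all of these too.

The elements of $W$ thus realise every $2$-jet at $0$, and hence at each point of $B$. The same holds for the dense subspace $\mathcal{F}$.

Fix a level $K_1$, and a compact set $C\subset B$ with $\Gamma_{K_1}C=B$. Finitely many elements of $\mathcal{F}$ span the $2$-jets at all points of $C$. Let $K$ be an open normal subgroup of $K_1$ such that $\Gamma_K$ fixes their differentials. The primitives of the holomorphic $1$-forms of $X_K$ form a $\Gamma_{K_1}$-stable space, so they realise every $2$-jet at every point of $B$. In particular, $\alpha_{\Gamma_K}$ is an immersion.

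Near a given point of $P$, choose centred coordinates $z_1,\dots,z_n$ on $B$ in which this point is the direction $\partial/\partial z_1$ at $0$. Represent the nearby directions by the vectors $\xi=(1,\xi_2,\dots,\xi_n)$. Take primitives $f_i=z_i+O(|z|^3)$ and $g_i=z_1z_i+O(|z|^3)$. Up to $O(|z|^2)$, we have, for $2\leq i\leq n$:
$$\frac{df_i(\xi)}{df_1(\xi)}=\xi_i,\qquad \frac{dg_1(\xi)}{df_1(\xi)}=2z_1,\qquad \frac{dg_i(\xi)}{df_1(\xi)}=z_i+z_1\xi_i.$$
These $2n-1$ functions factor through $\varphi_{\Gamma_K}$, and are local coordinates on $P$. So $\varphi_{\Gamma_K}$ is an immersion.
\end{proof}

\end{document}
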